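\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{Macdonald Pieri rules on a closed chain,\\
Baxter equation and Gaudin determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We put the two Pieri rules of the Macdonald polynomials on a ring of $N$ sites
with $n$ particles. They give a transfer matrix and a Q-matrix obeying a Baxter
equation of nome $q^Nt^n$, which reduces to that of the q-bosons at $q=0$. For
all $|q|,|t|<1$ we show that the polynomial solutions of this equation are
exactly the spectrum. We express the eigenvectors, their scalar products and
their norms with a single determinant. For $0\le q,t<1$ and $q^Nt^n\le1/64$ we
prove that the Bethe roots are distinct and lie on the unit circle.
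\end{abstract}

\section{Introduction}

In this paper we construct and diagonalize the Macdonald version of the periodic
q-boson model. We start from the work of Duval and Pasquier \cite{DP}. For $n$
bosons on $N$ sites with twist $x$, they identify the transfer matrix $\Lambda$
and the Baxter matrix $Q$ with the two Pieri rules of the Hall--Littlewood
polynomials, and they prove
\begin{equation}
\Lambda(z)Q(z)=Q(tz)+xz^Nt^nQ(z/t).\label{old}
\end{equation}
In their conclusions they ask whether the Macdonald analogue on a finite lattice
can be solved by a Bethe ansatz. We answer this question for all complex
$|q|,|t|<1$. Their model is the case $q=0$.

That case is now well understood. The Bethe ansatz is complete \cite{vD06,Ko},
and Gaudin's norm formula for its eigenfunctions was recently proved by van
Diejen \cite{vD26}. When $q$ and $t$ are both nonzero, the Pieri weights are
nonlocal. On a ring each particle sees all the periodic images of the others,
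and the product over the images is a theta function of nome $p=q^Nt^n$. We show
that the two matrices are then reductions of the elliptic operators of
Ruijsenaars \cite{Ru} and of Noumi and Sano \cite{NS}. Their identities yield
the generalization of (\ref{old}):
\begin{equation}
\sum_{k\in\mathbb Z}(-1)^kp^{k(k-1)/2}\,Q(t^kz)\,\Lambda(q^kz)=0.\label{TQ}
\end{equation}

The closest earlier work is that of van Diejen and G\"orbe \cite{vDG1,vDG2}, who
restrict the Ruijsenaars operators to bounded partitions. For $0<q,t<1$ their
operators are the coefficients of our $Q$, up to a modular transformation, a
conjugation and a rescaling. In that range the normality of these matrices, the
simplicity of the joint spectrum and a recursive construction of the
eigenfunctions are due to them. Their description of the spectrum goes through
this recursion, and the norms are not evaluated.

Our main results are that (\ref{TQ}) determines the spectrum, with no missing
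and no spurious solution (Theorem \ref{complete}), and that the scalar product
of an eigenvector with an off-shell wave function is a determinant (Theorem
\ref{gaudin}). On the diagonal this is a Gaudin norm formula, now for both
Macdonald parameters. Neither result has a genericity assumption. Finally we
locate the Bethe roots (Theorem \ref{roots}). There we need $p\le1/64$, and the
range $1/64<p<1$ is left open.

\section{The closed Macdonald chain}

Fix $n,N\ge1$ and complex $|q|,|t|<1$. Put $M=n+N$ and $p=q^Nt^n$, and write
$(u;q)_m=\prod_{k=0}^{m-1}(1-uq^k)$.

A configuration is a weakly decreasing sequence of integers
$(\lambda_i)_{i\in\mathbb Z}$ with $\lambda_{i+n}=\lambda_i-N$. We set
$|\lambda|=\lambda_1+\dots+\lambda_n$, and $\mu\subset\lambda$ means
$\mu_i\le\lambda_i$ for all $i$. The vacuum $\emptyset$ has
$\lambda_1=\dots=\lambda_n=0$. The vectors $\ket\lambda$ form a basis of a space
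$\F$, on which act the two translations
\[
(\T\lambda)_i=\lambda_i+1,\qquad (X\lambda)_i=\lambda_{i-1},\qquad \T^N=X^n.
\]
The symbols $\prod'_{i\le j}$ and $\prod'_{i<j}$ denote products over
$1\le i\le n$ and \emph{all} integers $j\ge i$, respectively $j>i$. Define
\[
f(u)=\frac{(tu;q)_\infty}{(qu;q)_\infty},\qquad
[\lambda,\mu]=\sideset{}{'}\prod_{i\le j}f(q^{\lambda_i-\mu_j}t^{j-i})
\quad(\mu\subset\lambda),
\]
\begin{equation}
\beta_{ij}(\lambda)=\frac{f(q^{\lambda_i-\lambda_j}t^{j-i})}
{f(q^{\lambda_i-\lambda_j}t^{j-i-1})},\qquad
b_\lambda=\frac{[\lambda,\lambda]}{[\lambda,X^{-1}\lambda]}
=f(1)^n\sideset{}{'}\prod_{i<j}\beta_{ij}(\lambda).\label{b}
\end{equation}
We call $\lambda/\mu$ a horizontal strip if $\mu\subset\lambda\subset X\mu$, and
a vertical strip if $\mu\subset\lambda\subset\T\mu$. Their respective weights
are Macdonald's Pieri coefficients \cite[VI.6]{Ma}, read on periodic sequences:
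\begin{equation}
\varphi_{\lambda/\mu}=\frac{[\lambda,\lambda]\,[\mu,X^{-1}\mu]}
{[\lambda,\mu]\,[\mu,X^{-1}\lambda]},\qquad
\psi'_{\lambda/\mu}=
\sideset{}{'}\prod_{\substack{i<j\\ \lambda_i=\mu_i,\ \lambda_j>\mu_j}}
\frac{\beta_{ij}(\lambda)}{\beta_{ij}(\mu)}.\label{weights}
\end{equation}
Every argument of $f$ is a monomial in $q,t$ with nonnegative exponents, and the
exponent of $t$ tends to infinity with $j$. So all these weights are holomorphic
and nonzero for $|q|,|t|<1$, and positive for real $q,t$.

Summing over vertical and over horizontal strips, we define
\[
D_r\ket\mu=\sum_{|\lambda|=|\mu|+r}\psi'_{\lambda/\mu}\ket\lambda,\qquad
H_s\ket\mu=\sum_{|\lambda|=|\mu|+s}\varphi_{\lambda/\mu}\ket\lambda
\]
for $0\le r\le n$ and $0\le s\le N$. The weights are invariant under $\T$ and
$X$, and $D_0=H_0=1$, $D_n=\T$, $H_N=X$. The generating functions are
\begin{equation}
Q(z)=\sum_{r=0}^n(-z)^rD_r,\qquad \Lambda(z)=\sum_{s=0}^Nz^sH_s.\label{gen}
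\end{equation}
At $q=0$ we have $f(u)=1-tu$ and $b_\lambda=\prod_k(t;t)_{m_k}$, where $m_k$ is
the number of particles on the site $k$ modulo $N$. In the basis
$b_\lambda\ket\lambda$, the matrices (\ref{gen}) are then those of \cite{DP}.

Consider the bilinear form $(\lambda,\mu)=\delta_{\lambda\mu}/b_\lambda$ on
$\F$. From (\ref{b}), (\ref{weights}) and $[X\lambda,X\mu]=[\lambda,\mu]$ we get
\[
\psi'_{\lambda/\mu}/b_\lambda=\psi'_{\T\mu/\lambda}/b_\mu,\qquad
\varphi_{\lambda/\mu}/b_\lambda=\varphi_{X\mu/\lambda}/b_\mu.
\]
The transposes for this form are therefore
\begin{equation}
D_r^*=D_n^{-1}D_{n-r},\qquad H_s^*=H_N^{-1}H_{N-s}.\label{adj}
\end{equation}

The closed chain with twist $x\ne0$ has the state space $\F_x=\F/(X-x)\F$. Each
$X$-orbit meets the set
\[
\A=\{\lambda:\ N>\lambda_1\ge\dots\ge\lambda_n\ge0\}
\]
exactly once. So $\A$ labels a basis of $\F_x$, which has dimension
$d=\binom{M-1}{n}$. The sum $(u,v)_x=\sum_kx^{-k}(u,X^kv)$ pairs $u\in\F$ with
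$v\in\F_x$. It equals $\delta_{\lambda\mu}/b_\lambda$ on $\A$, and the
transposes (\ref{adj}) are unchanged. For real $q,t$ and $|x|=1$, the form
$(\bar u,v)_x$ is a positive Hermitian product on $\F_x$, for which (\ref{adj})
gives the adjoints.

\section{The Baxter equation}

Equations of the shape (\ref{TQ}) were obtained by Grekov and Nekrasov \cite{GN}
for gauge theory observables of the elliptic Calogero--Moser system, with one
polynomial factor. Here both factors are polynomials, and this quantizes the
spectrum.

For $0\le r\le n$ and $0\le s\le N$ put
\[
\theta_{r,s}=(t^rq^s;p)_\infty\,(t^{n-r}q^{N-s};p)_\infty.
\]
\emph{This number vanishes only for $(r,s)=(0,0)$ and $(n,N)$.} Given
$e=(e_1,\dots,e_n)$ and $h=(h_1,\dots,h_N)$, with $e_0=h_0=1$, define
\[
W_l(e,h)=\sum_{r+s=l}(-1)^s\theta_{r,s}\,e_rh_s.
\]
Terms with an index out of range are always omitted.

\begin{theorem}\label{baxter}
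The matrices $D_r$ and $H_s$ all commute, and $W_l(D,H)=0$ for $1\le l\le M-1$.
\end{theorem}

We deduce this from \cite{Ru,NS} in appendix \ref{app}. By Jacobi's triple
product,
\[
(p;p)_\infty\,\theta_{r,s}=\sum_{k\in\mathbb Z}(-1)^kp^{k(k-1)/2}t^{kr}q^{ks},
\]
so the relations $W_l=0$ are the coefficients of (\ref{TQ}). Each term of this
sum is a monomial with nonnegative exponents. At $q=0$ only $k=0$,
$(k,s)=(1,0)$ and $(k,s)=(-1,N)$ survive, and we recover (\ref{old}).

A \emph{solution} will mean a complex point $(e,h)$ with $h_N=x$ and
$W_1=\dots=W_{M-1}=0$. For example, when $n=N=2$ there are three solutions. One
is $e_1=h_1=0$, $e_2=-x$. The other two are given by
\begin{equation}
e_2=x,\qquad h_1=\frac{\theta_{1,0}}{\theta_{0,1}}\,e_1,\qquad
e_1^2=2x\,\frac{\theta_{0,1}\theta_{0,2}}{\theta_{1,0}\theta_{1,1}}.\label{ex}
\end{equation}

\section{Diagonalization of the closed chain}

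In this section we attach an eigenvector to every solution. We use the Bezoutian
of a complete intersection, a classical tool \cite{SS}. Part (ii) below is a
two-parameter analogue of the presentations of the Verlinde algebra by Gepner
\cite{Ge} and of its Hall--Littlewood deformation by Korff \cite{Ko}.

Let $y=(y_1,\dots,y_n)$ be free variables, with $y_0=1$. Define the determinant
of size $M-1$
\begin{equation}
S(h,y)=\det\Big(\,(-1)^{l-r}\theta_{r,l-r}\,h_{l-r}\ \Big|\
\theta_{l-s,s}\,y_{l-s}\Big).\label{S}
\end{equation}
Its rows are $l=1,\dots,M-1$. Its first $n$ columns are $r=1,\dots,n$, and the
others are $s=1,\dots,N-1$. It is a Sylvester determinant with the entries
weighted by theta functions.

\begin{theorem}\label{complete}
Let $|q|,|t|<1$ and $x\ne0$.
\begin{enumerate}
\item[(i)] The joint eigenvalues of the $D_r,H_s$ on $\F_x$ are exactly the
solutions $(e,h)$. Each eigenspace is a line, spanned by
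$S(h,D)\ket\emptyset$.
\item[(ii)] The algebra generated by these matrices on $\F_x$ is isomorphic to
\[
R_x=\mathbb C[e,h]/(W_1,\dots,W_{M-1},h_N-x),
\]
which has dimension $d$.
\item[(iii)] For real $q,t$ there are exactly $d$ solutions, and their
eigenvectors form a basis. This basis is orthogonal when $|x|=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first generate the states from the vacuum, by the triangularity argument of
\cite{vDG1}. For $\lambda\in\A$, let $\lambda'$ be the conjugate of the ordinary
partition $(\lambda_1,\dots,\lambda_n)$, and apply
$D_{\lambda'_1},D_{\lambda'_2},\dots$ in turn to $\ket\emptyset$. There are at
most $N-1$ strips, so we remain in $\A$. The rows $1,\dots,i$ receive at most
$\sum_k\min(i,\lambda'_k)=\lambda_1+\dots+\lambda_i$ boxes. Equality for all $i$
holds only if every strip fills the top rows, and this path has a nonzero
weight. The result is thus a nonzero multiple of $\ket\lambda$, plus terms that
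are lower in the dominance order.

The products $\prod_ky_{\lambda'_k}$, $\lambda\in\A$, are all the monomials of
degree at most $N-1$. Hence the polynomials of degree at most $N-1$ have a unique
basis $P_\lambda(y)$, $\lambda\in\A$, such that
\begin{equation}
P_\lambda(D)\ket\emptyset=\ket\lambda\quad\text{in }\F.\label{P}
\end{equation}
Give $y_r,e_r$ the weight $r$ and $h_s$ the weight $s$. Then $P_\lambda$ is
homogeneous of weight $|\lambda|$. The largest weight, $n(N-1)$, occurs only for
$\rho=\T^{N-1}\emptyset$, and $P_\rho=y_n^{N-1}$.

Next we bound the multiplicities. Let $v=\sum_\A v_\lambda\ket\lambda\in\F_x$
satisfy $D_rv=e_rv$ for all $r$. Since $D_n$ is invertible, $e_n\ne0$, and we can
put $e_r^*=e_{n-r}/e_n$. By (\ref{P}) and (\ref{adj}),
\begin{equation}
\frac{v_\lambda}{b_\lambda}=(P_\lambda(D)\emptyset,v)_x
=(\emptyset,P_\lambda(D^*)v)_x
=P_\lambda(e^*)\,\frac{v_\emptyset}{b_\emptyset}.\label{unique}
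\end{equation}
So the eigenspaces are lines. By Theorem \ref{baxter}, every joint eigenvalue is
a solution.

Conversely, let $(e,h)$ be a solution. On $\F_x$ we have $H_N=h_N$, and
subtracting $W_l(D,H)=0$ from $W_l(e,h)=0$ gives
\[
\sum_{r=1}^n(-1)^{l-r}\theta_{r,l-r}h_{l-r}\,(e_r-D_r)
+\sum_{s=1}^{N-1}\theta_{l-s,s}D_{l-s}\,(-1)^s(h_s-H_s)=0.
\]
This is a linear system over a commutative ring, with determinant $S(h,D)$. By
Cramer's rule,
\[
(D_r-e_r)S(h,D)=(H_s-h_s)S(h,D)=0.
\]

It remains to see that $S(h,D)\ket\emptyset\ne0$. The polynomial $S(h,y)$ has
degree at most $N-1$ in $y$. It is homogeneous in $(h,y)$ of weight
$\binom M2-\binom{n+1}2-\binom N2=n(N-1)$. So its coefficient of $y_n^{N-1}$ does
not depend on $h$, and we may compute it at $h_1=\dots=h_N=0$. The matrix
(\ref{S}) is then upper triangular, with diagonal entries $\theta_{r,0}$ and
$\theta_{n,s}y_n$. The component of $S(h,D)\ket\emptyset$ along $\ket\rho$ is
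therefore
\begin{equation}
C=\prod_{r=1}^n\theta_{r,0}\prod_{s=1}^{N-1}\theta_{n,s}\ne0.\label{C}
\end{equation}
This proves (i).

By (\ref{P}), the map $F\mapsto F(D,H)\ket\emptyset$ from $R_x$ to $\F_x$ is
onto. For (ii) it is thus enough to show that $\dim R_x\le d$. The homogeneous
polynomials $W_1,\dots,W_{M-1},h_N$ vanish together only at the origin. Indeed,
at a common zero let $r$ and $s$ be the largest indices with $e_r\ne0$ and
$h_s\ne0$. Then $s<N$, and $r+s>0$ would give
$W_{r+s}=\pm\theta_{r,s}e_rh_s\ne0$. These $M$ polynomials in $M$ variables
therefore form a regular sequence, and the weighted B\'ezout formula gives
\[
\dim R_0=\frac{(M-1)!\,N}{n!\,N!}=d.
\]
They are the top weight parts of the relations of $R_x$, so
$\dim R_x\le\dim R_0$.

Finally, for real $q,t$ and $|x|=1$, the matrices commute and are normal by
(\ref{adj}). With (i), this gives (iii). The rescaling $e_r\to c^re_r$,
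$h_s\to c^sh_s$ reduces any other twist to this case.
\end{proof}

\section{Scalar products and the Gaudin determinant}

For Bethe states of rank one models, the norm is the Jacobian of the Bethe
equations \cite{Ga,Kor}, and the scalar product with an off-shell state is also
a determinant \cite{Sl}. Both properties hold for the Macdonald chain. The
off-shell wave functions are the polynomials $P_\lambda(y)$ of (\ref{P}). At
$q=0$ the weights $\psi'$ inside $\A$ are the ordinary ones, so $P_\lambda$ is
the Hall--Littlewood polynomial written in the elementary symmetric functions.

\begin{theorem}\label{gaudin}
Let $|q|,|t|<1$ and $x\neq0$, and let $(e,h)$ be a solution. For every
$y\in\mathbb C^n$,
\begin{equation}
\sum_{\lambda\in\A}\frac{b_\lambda}{b_\emptyset}\,P_\lambda(e^*)P_\lambda(y)
=\frac{S(h,y)}{C\,e_n^{N-1}},\label{slavnov}
\end{equation}
where $e^*_r=e_{n-r}/e_n$ and $C$ is given by (\ref{C}). If $q,t$ are real and
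$|x|=1$, then
\begin{equation}
\sum_{\lambda\in\A}\frac{b_\lambda}{b_\emptyset}\,|P_\lambda(e)|^2
=\frac{(-1)^{N(N-1)/2}}{C\,e_n^{N-1}}\,
\det\frac{\partial(W_1,\dots,W_{M-1})}
{\partial(e_1,\dots,e_n,h_1,\dots,h_{N-1})}.\label{norm}
\end{equation}
\end{theorem}

\begin{proof}
Expand $S(h,y)=\sum_\A v_\lambda P_\lambda(y)$. By (\ref{P}), the $v_\lambda$ are
the components of the eigenvector $S(h,D)\ket\emptyset$, so they obey
(\ref{unique}). For $\lambda=\rho$ we have $v_\rho=C$, $b_\rho=b_\emptyset$ and
$P_\rho(e^*)=e_n^{1-N}$. Hence $v_\emptyset=Ce_n^{N-1}$, and (\ref{unique})
becomes (\ref{slavnov}).

In the Hermitian case $e^*=\bar e$, and $P_\lambda$ has real coefficients. Put
$y=e$. The columns of (\ref{S}) are then $\partial W/\partial e_r$ and
$(-1)^s\partial W/\partial h_s$, which gives (\ref{norm}).
\end{proof}

In the example $n=N=2$, the right hand side of (\ref{norm}) equals $2$ for the
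solution with $e_1=0$, and $4$ for the solutions (\ref{ex}).

At $q=0$, the last $N-1$ columns consist, up to signs, of the coefficients of the
polynomials $z^sQ(z)$. Eliminating them amounts to evaluating (\ref{old}) at the
zeros of $Q$. What remains is the $n\times n$ Jacobian of the usual Bethe
equations, which is the determinant that appears in \cite{vD26}.

\section{The Bethe roots}

From now on $Q(z)$ and $\Lambda(z)$ denote the scalar polynomials attached to a
solution. At $q=0$ the roots are located by the convexity argument of Yang and
Yang, see \cite{vD06}. In general we combine an argument of Hermite--Biehler type
with a deformation to the free fermion line $q=t$.

\begin{theorem}\label{roots}
Let $0\le q,t<1$, $q^Nt^n\le1/64$ and $|x|=1$. For every solution, the $M$ zeros
of $Q\Lambda$ are distinct and have modulus one. Label each zero by the
polynomial to which it belongs. Then every cyclic word with $n$ letters $Q$ and
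$N$ letters $\Lambda$ occurs, and two solutions give the same word exactly when
they differ by a rotation $z\to\zeta z$ with $\zeta^N=1$.
\end{theorem}

For fixed $q,t$, the hypothesis holds for all but finitely many $(n,N)$.

\begin{proof}
By (\ref{adj}), there are phases $\gamma,\gamma'$ such that
\[
\tilde Q(\alpha)=\gamma e^{-in\alpha/2}Q(e^{i\alpha}),\qquad
\tilde\Lambda(\alpha)=\gamma'e^{-iN\alpha/2}\Lambda(e^{i\alpha})
\]
are real for real $\alpha$. For $t=e^{-\kappa}>0$ and $q=e^{-\delta}>0$ put
\begin{align*}
F_k(\alpha)&=p^{k^2/2}\,\tilde Q(\alpha+ik\kappa)\,
\tilde\Lambda(\alpha+ik\delta)\\
&=\gamma\gamma'e^{-iM\alpha/2}p^{k(k-1)/2}\,Q(t^ke^{i\alpha})\,
\Lambda(q^ke^{i\alpha}).
\end{align*}
The second expression defines $F_0$ and $F_1$ for $qt=0$ as well. On the real
axis $F_{-k}=\bar F_k$, so (\ref{TQ}) reads
\begin{equation}
F_0=2\,{\rm Re}\,G,\qquad G=F_1-F_2+F_3-\cdots.\label{HB}
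\end{equation}
Call a solution \emph{separated} if there are points
$\alpha_1<\dots<\alpha_{M+1}=\alpha_1+2\pi$ with
\begin{equation}
F_0(\alpha_j)F_0(\alpha_{j+1})<0,\qquad
|F_1(\alpha_j)|\le\tfrac34|F_0(\alpha_j)|.\label{sep}
\end{equation}
Then $Q\Lambda$ has $M$ distinct zeros on the unit circle.

We first show that a separated solution with $0<p\le1/64$ satisfies (\ref{sep})
with strict inequalities, at possibly different points. The functions $\tilde Q$
and $\tilde\Lambda$ are products of sines with real zeros, so their moduli
increase with $|{\rm Im}\,\alpha|$. Consequently
\[
|\tilde Q(\alpha_j+i\kappa)|\le\tfrac34p^{-1/2}|\tilde Q(\alpha_j)|.
\]
For $c>\frac32p^{-1/2}$ and $|w|=1$, consider
\begin{equation}
c\,\tilde Q(\alpha)-w\,\tilde Q(\alpha+i\kappa)
-\bar w\,\tilde Q(\alpha-i\kappa).\label{pencil}
\end{equation}
This function is real on the real axis and has the sign of $\tilde Q$ at each
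$\alpha_j$. Every interval between consecutive zeros of $\tilde Q$ contains some
$\alpha_j$, so (\ref{pencil}) has $n$ real zeros modulo $2\pi$. It is
$e^{-in\alpha/2}$ times a polynomial of degree at most $n$ in $e^{i\alpha}$, so
it has no other zero.

Now take $\alpha$ real and $k\ge1$, and put
\[
r_\pm=\tilde Q(\alpha+i(k\pm1)\kappa)/\tilde Q(\alpha+ik\kappa),
\qquad\text{so that }|r_-|\le1.
\]
The number $wr_++\bar wr_-$ is odd in $w$, so it is real and nonnegative for some
$w$ on the unit circle. This value is at least $|r_+|-1$. It cannot exceed
$\frac32p^{-1/2}$, since otherwise (\ref{pencil}) would vanish at
$\alpha+ik\kappa$. Thus $|r_+|\le1+\frac32p^{-1/2}$. The same bound holds for
$\tilde\Lambda$, and therefore
\[
\left|\frac{F_{k+1}}{F_k}\right|\le p^{k-1/2}\big(\tfrac32+p^{1/2}\big)^2
\le\frac{169}{512}\,p^{k-1}\qquad(k\ge1).
\]
For $k\ge2$ this is less than $1/190$. On the whole real axis we obtain
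\[
|G-F_1|\le\frac{169}{512}\cdot\frac{190}{189}\,|F_1|<\frac13|F_1|.
\]
The polynomial $Q(tz)\Lambda(qz)$ has no zero in the closed unit disc, so the
argument of $F_1$ decreases by $M\pi$ over a period. The same then holds for $G$.
Hence there are points $\alpha_1<\dots<\alpha_{M+1}=\alpha_1+2\pi$ at which $G$
is real with alternating signs. There (\ref{HB}) gives
$|F_0|=2|G|>\frac43|F_1|$, as claimed.

Next, a limit of separated solutions with $0\le q,t<1$ is separated. Its zeros
lie on the unit circle, so $F_1$ has no real zero. Along a subsequence the
$\alpha_j$ converge, and at their limits $|F_0|\ge\frac43|F_1|>0$. The signs
still alternate, so the limit points are distinct.

We can now deform. For real $q,t$ there are exactly $d$ solutions, and their
Jacobians are nonzero by (\ref{norm}). By the implicit function theorem they form
a covering of the square $0\le q,t<1$. Join the given parameters to a point with
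$q=t>0$ by a path on which $0<p\le1/64$, except perhaps at the given end. At
$q=t$ the number $\theta_{r,s}$ depends only on $r+s$, and the equations say
\[
Q(z)\Lambda(z)=1+\omega z^M,\qquad|\omega|=1.
\]
At the points where $\omega e^{iM\alpha}=1$, the function $F_0$ alternates in
sign and $|F_1/F_0|=(1+p)/2<3/4$. So all solutions are separated at $q=t$. Along
the path, separation is an open condition where $p>0$, and it is closed. It
therefore holds at the given end.

The zeros never collide along the path, so the cyclic word is constant. The
continuation of solutions commutes with the rotations $\zeta^N=1$. It is thus
enough to check the last assertion at $q=t$. There the zeros are the vertices of
a regular $M$-gon, shared in any way between $Q$ and $\Lambda$, and the condition
$h_N=x$ fixes its position up to such a rotation.
\end{proof}

\section{Conclusions and perspectives}

The closed Macdonald chain is governed by one bilinear equation between two
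polynomials. For all $|q|,|t|<1$ this equation gives the whole spectrum, and the
determinant (\ref{S}) gives the eigenvectors and their scalar products.

We expect Theorem \ref{roots} to hold for all $0\le q,t<1$, but we have not
proved this. Our argument needs the first term of $G$ to dominate the others,
which fails as $p\to1$.

Duval and Pasquier also ask how the finite chain is related to the Yang--Baxter
equation. The reduction in the appendix ties it to the Ruijsenaars operators,
which are transfer matrices for elliptic R-matrices \cite{Ha,FV}. We have not
constructed a Lax matrix that degenerates to the q-boson one.

\appendix
\section{Reduction of the elliptic difference operators}\label{app}

In this appendix we prove Theorem \ref{baxter}. For the moment $p,q,t$ are
independent. Put $\theta(u)=(u;p)_\infty(p/u;p)_\infty$ and
$\{u\}_m=\prod_{k=0}^{m-1}\theta(uq^k)$. Let $T^m$ be the shift
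$w_i\to q^{m_i}w_i$ of the variables $w_1,\dots,w_n$, and define
\[
\mathcal D_r=\sum_{m\in\{0,1\}^n,\ |m|=r}A_mT^m,\qquad
\mathcal H_s=\sum_{m\in\mathbb Z_{\ge0}^n,\ |m|=s}B_mT^m,
\]
where
\begin{align*}
A_m&=t^{\binom{|m|}2}\prod_{m_i=1,\ m_j=0}
\frac{\theta(tw_i/w_j)}{\theta(w_i/w_j)},\\
B_m&=\prod_{1\le i<j\le n}
\frac{q^{m_j}\theta(q^{m_i-m_j}w_i/w_j)}{\theta(w_i/w_j)}
\prod_{i,j=1}^n\frac{\{tw_i/w_j\}_{m_i}}{\{qw_i/w_j\}_{m_i}}.
\end{align*}
By \cite{Ru} and \cite[Theorems 1.1, 1.2]{NS}, these operators all commute, and
\begin{equation}
\sum_{r+s=l}(-1)^r\theta(t^rq^s)\,\mathcal D_r\mathcal H_s=0\qquad(l\ge1).
\label{NS}
\end{equation}
The statements of \cite{NS} are in additive notation. Taking
$u^{-1/2}\theta(u)$ for their bracket, their operators are
$t^{-r(n-1)/2}\mathcal D_r$ and $q^{s/2}t^{-ns/2}\mathcal H_s$, which gives
(\ref{NS}). See also \cite{RR} for this form of $B_m$.

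The matrix elements in Theorem \ref{baxter} are holomorphic in $q,t$. So we may
assume that $0<q,t<1$ and that $\log q/\log t$ is irrational. We specialize to
\[
p=q^Nt^n,\qquad w_i=q^{\mu_i}t^{-i},\qquad \mu\in\mathbb Z^n,
\]
and extend the sequences by $\mu_{i+n}=\mu_i-N$ and $m_{i+n}=m_i$. Then
$w_{i+n}=w_i/p$. No denominator of $A_m$ or $B_m$ vanishes. Indeed, the exponent
of $t$ in $q^kw_i/w_j$ is not a multiple of $n$ when $1\le i\ne j\le n$, and
$q^k\notin p^{\mathbb Z}$ when $k\ge1$.

We first expand the theta functions. Let $\nu(m)=\sum_{j=1}^n(j-1)m_j$ and
\begin{align*}
a(v;k,k')&=\frac{1-t^{k-k'}v}{1-v},\\
c(v;k,k')&=\frac{1-q^{k-k'}v}{1-v}\;
\frac{(tv;q)_k\,(q^{1-k'}v/t;q)_{k'}}{(qv;q)_k\,(q^{-k'}v;q)_{k'}}.
\end{align*}
Take $1\le i<j\le n$, $v=w_i/w_j$, $k=m_i$ and $k'=m_j$. Using
$\theta(u)=-u\,\theta(1/u)$, the factors of $B_m$ attached to this pair are
\begin{multline*}
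t^{k'}\frac{\theta(q^{k-k'}v)}{\theta(v)}\,
\frac{\{tv\}_k\{q^{1-k'}v/t\}_{k'}}{\{qv\}_k\{q^{-k'}v\}_{k'}}\\
=t^{k'}\prod_{l\ge0}c(p^lv;k,k')\,c(p^{l+1}/v;k',k).
\end{multline*}
The diagonal factors are
\[
\frac{\{t\}_k}{\{q\}_k}=\frac{(t;q)_k}{(q;q)_k}\prod_{l\ge1}c(p^l;k,k).
\]
In the same way, the pair contributes to $A_m$ the factor
$t^{k'}\theta(t^{k-k'}v)/\theta(v)$, once $t^{\binom{|m|}2}$ is distributed over
the pairs with $k=k'=1$. It expands as above with $a$ in place of $c$. Now
$p^lv=w_i/w_{j+ln}$, $p^{l+1}/v=w_j/w_{i+(l+1)n}$ and $p^l=w_i/w_{i+ln}$. Hence
\begin{align*}
A_m&=t^{\nu(m)}\sideset{}{'}\prod_{i<j}a(w_i/w_j;m_i,m_j),\\
B_m&=t^{\nu(m)}\prod_{i=1}^n\frac{(t;q)_{m_i}}{(q;q)_{m_i}}\,
\sideset{}{'}\prod_{i<j}c(w_i/w_j;m_i,m_j).
\end{align*}

Let $\mu$ be a configuration and $\lambda=\mu+m$. For $j=i+1$ we have
$v/t=q^{\mu_i-\mu_{i+1}}$. So $a$ vanishes if $\lambda_{i+1}>\lambda_i$, and $c$
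vanishes if $m_{i+1}>\mu_i-\mu_{i+1}$. Thus $A_m=0$ unless $\lambda/\mu$ is a
vertical strip, and $B_m=0$ unless it is a horizontal strip. In particular
$B_m=0$ when $|m|>N$.

For the strips, put $g(v)=(v;q)_\infty/(tv;q)_\infty$. Cancelling factors gives
\begin{align*}
c(v;k,k')&=\frac{g(q^{k-k'}v)}{g(v)}\cdot
\frac{f(q^{k-k'}v)\,f(v/t)}{f(q^kv)\,f(q^{-k'}v/t)},\qquad
\frac{(t;q)_k}{(q;q)_k}=\frac{f(1)}{f(q^k)},\\
a(v;0,1)&=\frac{g(v/q)}{g(v)}\cdot\frac{f(v/q)\,f(v/t)}{f(v/qt)\,f(v)},
\end{align*}
while $a(v;k,k')=g(q^{k-k'}v)/g(v)$ for the other $k,k'\in\{0,1\}$. The factors
$f$ are exactly those of (\ref{weights}). With
\[
U_\lambda=t^{\nu(\lambda)}\sideset{}{'}\prod_{i<j}
g(q^{\lambda_i-\lambda_j}t^{j-i})\ne0,
\]
we conclude that
\[
A_m=\psi'_{\lambda/\mu}\,U_\lambda/U_\mu,\qquad
B_m=\varphi_{\lambda/\mu}\,U_\lambda/U_\mu.
\]

Finally, take the coefficient of $T^m$ in a product of two of the operators, and
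evaluate it at a configuration $\mu$. It is a finite sum of regular terms, and
only intermediate points that are configurations contribute. When
$\lambda=\mu+m$ is a configuration, the sum equals $U_\lambda/U_\mu$ times the
$(\lambda,\mu)$ element of the product of the corresponding matrices, taken in
the opposite order. So the $D_r$ and $H_s$ commute. Since
$\theta(t^rq^s)=\theta_{r,s}$, the relation (\ref{NS}) becomes $W_l(D,H)=0$.
\qed

\end{document}
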